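\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\into}{\int_{B_1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Non-simple blow-up via M\"obius maps]{A short construction of non-simple blow-up solutions\\ for the singular Liouville equation via M\"obius maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Dirichlet problem
$$-\Delta u=\la V(x)e^u-4\pi\bm{\delta}_0\;\hbox{ in }B_1,\qquad u=0\;\hbox{ on }\partial B_1,$$
in the unit disc of $\R^2$. D'Aprile, Wei and Zhang found a class of fixed potentials $V$ for which there are solutions with non-simple blow-up at the origin as $\la\to0^+$. We give a short, self-contained proof of their theorem, and we correct two misprints in its statement. An automorphism of the disc moves the bubble to the centre, so that the problem becomes a perturbation of an exact radial solution. The linearized operator is then inverted by hand, and the reduced equation comes from averaging a cubic polynomial over circles.
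\end{abstract}

\maketitle

\section{Introduction}

Let $B_1$ be the unit disc of $\R^2$ and let $\bm\delta_0$ be the Dirac mass at the origin. For a positive potential $V$ and a small $\la>0$ we study the problem
\begin{equation}\label{eq}
\left\{\begin{aligned}&-\Delta u=\la V(x)e^u-4\pi\bm\delta_0&\hbox{ in }&B_1,\\ &\ u=0&\hbox{ on }&\partial B_1.\end{aligned}\right.
\end{equation}

Liouville equations with a source $4\pi N\bm\delta_0$ describe conformal metrics with a conical point, as well as self-dual vortices. If $N$ is not a positive integer, solutions which blow up at the source look like a single radial bubble (\cite{li}, \cite{bclt}). If $N$ is a positive integer, their oscillation on small circles around the source may be unbounded. Such a blow-up is called \emph{non-simple}. It was analysed by Kuo and Lin \cite{kuolin} and by Bartolucci and Tarantello \cite{bata}, and Wei and Zhang \cite{weizhang} showed that it imposes vanishing conditions on the coefficients.

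Examples are scarce. Del Pino, Esposito and Musso \cite{dem} obtained some by letting the source move with $\la$, whereas for fixed sources and constant $V$ there are none \cite{dwz0}. For a class of fixed potentials, non-simple blow-up in \eqref{eq} was constructed by D'Aprile, Wei and Zhang in \cite{dwz}. Their later papers \cite{dwz2}, \cite{dwz3} use the same method to produce simple blow-up for fixed potentials and non-simple blow-up for varying ones; see also \cite{guolv} for local uniqueness of the solutions of \cite{dwz2}. Our purpose is to give a simpler proof of the main theorem of \cite{dwz}.

The assumptions on the potential are the following.
\begin{enumerate}
\item[(H1)] $\inf_{B_1}V>0$ and $V(0)=1$.
\item[(H2)] $V(-x)=V(x)$ for all $x\in B_1$.
\item[(H3)] $V\in C^1(\overline B_1)$ and, for some $D_0,D_1,D_2,D_3\in\R$,
\begin{align*}
V(x)=1+2|x|^4&+D_0(x_1^6-x_2^6)+D_1(x_1^5x_2+x_1x_2^5)\\
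&+D_2(x_1^2x_2^4-x_1^4x_2^2)+D_3x_1^3x_2^3+O(|x|^7).
\end{align*}
\end{enumerate}
The quartic term $2|x|^4$ is the condition $A_0=2$, $A_1=0$, $A_2=4$ of \cite{dwz}.

We identify $\R^2$ with $\C$, so that $x^2$ is a complex square. The Green function of $B_1$ and its regular part are
$$G(x,y)=\frac1{2\pi}\log\frac1{|x-y|}+H(x,y),\qquad H(x,y)=\frac1{2\pi}\log|1-x\bar y|.$$
A zero $\xi_0$ of a continuous field $F:\R^2\to\R^2$ is called \emph{stable} if, for every neighbourhood $\mathcal O$ of $\xi_0$, all continuous maps $\mathcal O\to\R^2$ sufficiently close to $F$ in the uniform norm vanish somewhere in $\mathcal O$.

\begin{thm}\label{main}
Let $V$ satisfy {\rm(H1)--(H3)}, and let $\xi_0\neq0$ be a stable zero of
\begin{equation}\label{field}
F(\xi)=\left(\begin{aligned}&3D_0\xi_1^2+D_1\xi_1\xi_2+\frac{3D_0-D_2}{4}\xi_2^2+\frac{15D_0-D_2}{4}\\
&\frac{D_1}{2}\xi_1^2+\frac{3D_0-D_2}{2}\xi_1\xi_2+3\,\frac{2D_1+D_3}{8}\xi_2^2+\frac{10D_1+3D_3}{8}\end{aligned}\right).
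\end{equation}
Then \eqref{eq} has a solution $u_\la$ for every small $\la>0$, and $\la e^{u_\la}\to16\pi\bm\delta_0$ in the sense of measures as $\la\to0^+$. Moreover
\begin{equation}\label{profile}
u_\la+4\pi G(x,0)=-2\log\big(\mu^4+|x^2-b|^2\big)+8\pi H(x^2,b)+o(1)
\end{equation}
both in $H^1(B_1)$ and uniformly in $B_1$, where $b=b(\la)$ and $\mu=\mu(\la)$ satisfy
\begin{equation}\label{rates}
b=\frac{\xi_0+o(1)}{8}\sqrt{\la\log\frac1\la},\qquad \mu^2=\frac{\sqrt\la}{4\sqrt2}\,(1+o(1)).
\end{equation}
In particular $\mu^2=o(|b|)$.
\end{thm}

These solutions blow up in a non-simple way. Indeed, if $\beta^2=b$, then \eqref{profile} gives
$$u_\la(\beta)-u_\la({\rm i}\beta)=2\log\big(1+4|b|^2/\mu^4\big)+o(1)\to+\infty.$$

\begin{rmk}\label{misprints}
Theorem \ref{main} is \cite[Theorem 1.1]{dwz}, with uniform convergence added and with two misprints of the arXiv version corrected.

(i) In the hypothesis (H3) printed there, $D_2$ multiplies $x_1^4x_2^2-x_1^2x_2^4$. The field \eqref{field} and \cite[Example 1.3]{dwz} both correspond to the opposite sign, which we have adopted; see \eqref{monomials} below.

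(ii) The formula for $b$ is printed there with $4\sqrt2$ in place of $8$. The proof in \cite{dwz} ends, as ours does, with $b\sim\xi_0\de\sqrt{\log(1/\de)}$, where $\de^2\sim\la/32$. Since $\log\frac1\de\sim\frac12\log\frac1\la$, this is \eqref{rates}. See also Remark \ref{forced}.
\end{rmk}

\begin{ex}
The potential $V=1+2|x|^4+x_1^6-x_2^6+9(x_1^2x_2^4-x_1^4x_2^2)$ satisfies (H1)--(H3), and $F(\xi)=\frac32(2\xi_1^2-\xi_2^2+1,\,-2\xi_1\xi_2)$. The zeros $(0,\pm1)$ are nondegenerate, hence stable.
\end{ex}

As in \cite{dwz}, we pass to the variable $x^2$ and perform a Lyapunov--Schmidt reduction, a method developed for Liouville equations in \cite{bapa}, \cite{dkm}, \cite{egp}. The proof in \cite{dwz} starts from the projection onto $H^1_0$ of a bubble centred at $b$. It needs high order expansions of this projection and of the approximate kernel, the Moser--Trudinger inequality, and an a priori estimate for the linearized operator quoted from \cite{dkm}, \cite{egp}.

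We move $b$ to the origin by an automorphism of the disc, which preserves the boundary condition, and we perturb the exact radial solution for a constant potential. No boundary correction is needed, and $b$ appears only in the coefficient. The linearized operator is rotation invariant and independent of $b$. We invert it in the uniform norm using only the spectrum of the round sphere and one explicit ordinary differential equation.

These tools are not new in themselves. Conformal maps were used to build large solutions of the Liouville equation by Weston \cite{weston}, and transferring the parameters of a bubble to the coefficient is a familiar device for prescribed curvature on spheres \cite{changyang}. The link between the linearized Liouville operator and spherical harmonics is well known (see \cite{bapa} and \cite[Section 4]{ddd}), and so is the explicit solution of its radial part (see for instance \cite{chae}).

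In Section 2 we turn \eqref{eq} into an integral equation. Section 3 inverts its linear part and Section 4 expands its coefficient. In Section 5 we solve the equation up to two scalar conditions, and in Section 6 we choose $b$ so that they hold. Appendix A contains the elementary integral bounds that we use.

\medskip
\noindent{\bf NOTATION}: The parameter $\la$ is always small. Positive constants $C,c$, and those implicit in $O(\cdot)$, do not depend on $\la$, on $b$ or on the point of the disc.

\section{Preliminaries and reformulation of the main result}

By (H2) we can write $V(x)=K(x^2)$ with $K$ continuous on $\overline B_1$. For $y=x^2$ we have $y_1=x_1^2-x_2^2$ and $y_2=2x_1x_2$, so that
\begin{equation}\label{monomials}
\begin{aligned}
x_1^6-x_2^6&=y_1^3+\tfrac34y_1y_2^2,&\qquad x_1^5x_2+x_1x_2^5&=\tfrac12y_1^2y_2+\tfrac14y_2^3,\\
x_1^2x_2^4-x_1^4x_2^2&=-\tfrac14y_1y_2^2,&x_1^3x_2^3&=\tfrac18y_2^3.
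\end{aligned}
\end{equation}
Thus, in terms of the cubic form
$$P(y)=D_0y_1^3+\frac{D_1}2y_1^2y_2+\frac{3D_0-D_2}4y_1y_2^2+\frac{2D_1+D_3}8y_2^3,$$
(H3) and \eqref{field} read
\begin{equation}\label{KP}
K(y)=1+2|y|^2+P(y)+O(|y|^{7/2}),\qquad F=\nabla P+\tfrac12\nabla\Delta P.
\end{equation}
Note that $\nabla\Delta P$ is a constant vector.

For $|b|\le\frac12$ we set
$$m_b(z)=\frac{z+b}{1+\bar bz},\qquad f_b(x)=m_b^{-1}(x^2)=\frac{x^2-b}{1-\bar bx^2},\qquad k_b(z)=K(m_b(z))\,|m_b'(z)|^2.$$
The map $m_b$ is an automorphism of $B_1$, and $f_b$ is a holomorphic two-to-one map of $B_1$ onto itself which preserves the boundary. By the chain rule, $k_b(f_b(x))|f_b'(x)|^2=4|x|^2V(x)$. Hence, if
\begin{equation}\label{regular}
-\Delta w=\frac\la4k_b\,e^w\ \hbox{ in }B_1,\qquad w=0\ \hbox{ on }\partial B_1,
\end{equation}
then $v=w\circ f_b$ satisfies $-\Delta v=\la|x|^2Ve^v$ and vanishes on $\partial B_1$. In other words,
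\begin{equation}\label{back}
u=w\circ f_b+2\log|x|=w\circ f_b-4\pi G(x,0)
\end{equation}
solves \eqref{eq}. It is enough to find a weak solution $w\in C^1(\overline B_1)$, since $v$ is then classical by elliptic regularity.

We define $\de\in(0,1)$ and $\ell$ by
\begin{equation}\label{delta}
\la=\frac{32\de^2}{(1+\de^2)^2},\qquad \ell=\log\frac1\de,
\end{equation}
and we put
$$\si(z)=\sqrt{\de^2+|z|^2},\qquad U=2\log\frac{1+\de^2}{\si^2},\qquad \rho=\frac{8\de^2}{\si^4}.$$
Then $-\Delta U=\rho=\frac\la4e^U$ in $B_1$ and $U=0$ on $\partial B_1$. On $C(\overline B_1)$ we use the uniform norm $\|\cdot\|_\infty$ together with
$$\ip gh=\into\rho\,gh\,dz,\qquad \|h\|=\ip hh^{1/2},\qquad Th(z)=\into G(z,y)\rho(y)h(y)\,dy.$$
Since $\into\rho\le8\pi$, we have $\|h\|\le C\|h\|_\infty$. The function $Th\in C^1(\overline B_1)$ is the solution of $-\Delta(Th)=\rho h$ with zero boundary values. The operator $T$ is compact on $C(\overline B_1)$, preserves positivity, commutes with rotations and is symmetric for $\ip\cdot\cdot$.

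The function $w=U+\psi$ solves \eqref{regular} if and only if
\begin{equation}\label{integral}
\psi=T(k_be^\psi-1).
\end{equation}
We shall deduce Theorem \ref{main} from the following statement.

\begin{thm}\label{main2}
Under the assumptions of Theorem \ref{main}, for every small $\la$ there are $b\in B_1$ and a solution $\psi\in C(\overline B_1)$ of \eqref{integral} such that
$$\|\psi\|_\infty\le\de^{3/2},\qquad b=\de\sqrt\ell\,(\xi_0+o(1)).$$
\end{thm}

From now on $b$ is restricted to the range
\begin{equation}\label{range}
|b|\le(|\xi_0|+1)\,\de\sqrt\ell.
\end{equation}

\section{Inversion of the linearized operator}

By stereographic projection, $\R^2$ with the metric $\frac12\rho|dz|^2$ is the unit sphere minus a point. The first three eigenvalues of the sphere are $0,2,6$. The first eigenspace consists of the constants, and the second is spanned by
$$Z_0=\frac{\de^2-|z|^2}{\si^2},\qquad Z_1=\frac{z_1}{\si^2},\qquad Z_2=\frac{z_2}{\si^2}.$$
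In particular $-\Delta Z_j=\rho Z_j$. We claim that
\begin{equation}\label{gap}
\ip{Th}h\le\tfrac13\|h\|^2\qquad\hbox{if $h\in C(\overline B_1)$ is orthogonal to }1,Z_0,Z_1,Z_2.
\end{equation}
Indeed, extend $h$ and $Th$ by zero to the sphere, and let $\varphi$ be the component of $Th$ on the spherical harmonics of degree at least $2$. The Dirichlet integral is conformally invariant, so
$$3\int_{\R^2}\rho\varphi^2\le\into|\nabla Th|^2=\ip{Th}h.$$
Therefore $\ip{Th}h^2=\ip\varphi h^2\le\frac13\ip{Th}h\|h\|^2$, which is \eqref{gap}.

Let
$$E=\big\{\psi\in C(\overline B_1):\ip\psi{Z_1}=\ip\psi{Z_2}=0\big\},\qquad \Pi h=h-\sum_{j=1,2}\frac{\ip h{Z_j}}{\|Z_j\|^2}Z_j,$$
so that $\Pi$ is the orthogonal projection onto $E$. By scaling, $\|Z_j\|_\infty\le1/\de$ and $\|Z_j\|\ge c/\de$ for $j=1,2$. Hence $\|\Pi h\|_\infty\le C\|h\|_\infty$.

\begin{prop}\label{linear}
The operator $L=I-\Pi T:E\to E$ is invertible, and
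$$\|L^{-1}g\|_\infty\le C\ell^2\|g\|_\infty\qquad\hbox{for all }g\in E.$$
\end{prop}

\begin{proof}
By the Fredholm alternative it suffices to prove $\|\psi\|_\infty\le C\ell^2\|g\|_\infty$ whenever $\psi\in E$ and $g=L\psi$. Write $\psi=\psi_0+\psi_1$ and $g=g_0+g_1$, where $\psi_0,g_0$ are the averages over the circles $|z|=r$. Averaging commutes with $T$ and $\Pi$, and $\Pi$ fixes radial functions. So
$$\psi_0-T\psi_0=g_0,\qquad \psi_1-\Pi T\psi_1=g_1.$$

The function $\psi_1$ is orthogonal to $1,Z_0,Z_1,Z_2$. Pairing the second equation with $\psi_1$ and using \eqref{gap}, we get $\|\psi_1\|\le\frac32\|g_1\|$.

The radial function $\chi=T\psi_0=\psi_0-g_0$ is bounded and satisfies $-\Delta\chi-\rho\chi=\rho g_0$ with $\chi(1)=0$. The homogeneous radial equation has the solutions
$$Z_0(r)\qquad\hbox{and}\qquad Y(r)=1+Z_0(r)\log r-\frac{Z_0(r)}{Z_0(1)},$$
with $Y(1)=0$ and $r(Z_0Y'-Z_0'Y)=1$. Only the multiples of $Z_0$ are bounded, and $Z_0(1)\le-\frac12$. Thus $\chi$ is determined by $g_0$, and variation of constants gives
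$$\chi(r)=-\int_0^1Z_0(\min\{r,s\})\,Y(\max\{r,s\})\,\rho(s)g_0(s)\,s\,ds.$$
Since $|Z_0|\le1$ and $|Y(\max\{r,s\})|\le3+|\log s|$, the substitution $s=\de t$ yields
$$\|\chi\|_\infty\le\|g\|_\infty\int_0^\infty\frac{8t\,(3+\ell+|\log t|)}{(1+t^2)^2}\,dt\le C\ell\|g\|_\infty.$$

Altogether $\|\psi\|\le C\ell\|g\|_\infty$. Finally $\psi=g+\Pi T\psi$, and $\|T\psi\|_\infty\le C\ell\|\psi\|$ by Lemma \ref{green}.
\end{proof}

\section{Expansion of the error term}

The error made by taking $\psi=0$ in \eqref{integral} is governed by $k_b-1$.

\begin{lemma}\label{error}
For $z\in\overline B_1$ and $b$ as in \eqref{range},
$$k_b(z)=1+2|z|^2+P(z+b)+O\big(|z|^{7/2}+\de^3\big).$$
In particular $|k_b-1|\le C\si^2$.
\end{lemma}

\begin{proof}
Since $k_b$ is uniformly bounded, we may assume $|z|\le\frac12$. By \eqref{KP},
$$Q(y):=(1-|y|^2)^2K(y)=1+P(y)+O(|y|^{7/2}).$$
The identity $|m_b'(z)|=(1-|m_b(z)|^2)/(1-|z|^2)$ gives
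$$k_b(z)=\frac{Q(m_b(z))}{(1-|z|^2)^2}=\big(1+2|z|^2+O(|z|^4)\big)\,Q(m_b(z)).$$
As $m_b(z)=(z+b)(1+O(|b||z|))$, we have $Q(m_b(z))=1+P(z+b)+O(|z|^{7/2}+|b|^{7/2})$. Both claims follow, because $|b|^{7/2}\le\de^3$ and $|b|^3\le\de^2$ for small $\la$.
\end{proof}

\begin{rmk}
This explains the term $2|x|^4$ in (H3). Up to a constant factor, $Q$ is the density of $K\,dy$ with respect to the hyperbolic area of the disc, and the assumption says that $Q$ has no quadratic part.
\end{rmk}

\section{The projected problem: a fixed point argument}

\begin{prop}\label{nonlinear}
For small $\la$ and every $b$ as in \eqref{range} there is $\psi_b\in E$, depending continuously on $b$, such that
\begin{equation}\label{projected}
\psi_b=\Pi T(k_be^{\psi_b}-1),\qquad\|\psi_b\|_\infty\le\de^{3/2}.
\end{equation}
\end{prop}

\begin{proof}
We need a fixed point of
$$S_b(\psi)=L^{-1}\Pi T(k_be^\psi-1-\psi)$$
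in the ball $\{\psi\in E:\|\psi\|_\infty\le\de^{3/2}\}$. For $|t|\le\de^{3/2}$, Lemma \ref{error} gives
\begin{equation}\label{pointwise}
|k_be^t-1-t|\le C\si^2,\qquad \big|\partial_t(k_be^t-1-t)\big|=|k_be^t-1|\le C(\si^2+\de^{3/2}).
\end{equation}
By the positivity of $T$, Lemma \ref{green} and Proposition \ref{linear}, for $\psi,\tilde\psi$ in the ball we obtain
$$\|S_b(\psi)\|_\infty\le C\de^2\ell^4,\qquad\|S_b(\psi)-S_b(\tilde\psi)\|_\infty\le C\de^{3/2}\ell^3\|\psi-\tilde\psi\|_\infty.$$
So, for small $\la$, the map $S_b$ sends the ball into itself and has Lipschitz constant at most $\frac12$. It depends on $b$ only through $k_b$, and $b\mapsto k_b\in C(\overline B_1)$ is continuous. Hence its fixed point is continuous in $b$.
\end{proof}

\section{Proofs of Theorems \ref{main2} and \ref{main}}

Write $Z=(Z_1,Z_2)$. By \eqref{projected}, the function $T(k_be^{\psi_b}-1)-\psi_b$ is a linear combination of $Z_1$ and $Z_2$. Therefore $\psi_b$ solves \eqref{integral} as soon as this function is orthogonal to $Z$.

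\begin{lemma}\label{reduced}
Let $b=\de\sqrt\ell\,\xi$ satisfy \eqref{range}, and let $\psi\in C(\overline B_1)$ with $\|\psi\|_\infty\le\de^{3/2}$. Then
$$\ip{T(k_be^\psi-1)-\psi}{Z}=2\pi\de^2\ell\,F(\xi)+O(\de^2).$$
\end{lemma}

\begin{proof}
Since $-\Delta Z=\rho Z$ and $z$ is harmonic, we have exactly
$$TZ=\Big(\frac1{\si^2}-\frac1{1+\de^2}\Big)z,\qquad\hbox{so that}\qquad|TZ|\le\frac1\si,\quad|TZ-Z|\le\si.$$
By the symmetry of $T$, the quantity to be computed is
$$\ip{k_be^\psi-1-\psi}{TZ}+\ip\psi{TZ-Z}.$$
By Lemma \ref{error},
\begin{align*}
k_be^\psi-1-\psi&=(k_b-1)+(k_b-1)(e^\psi-1)+(e^\psi-1-\psi)\\
&=2|z|^2+P(z+b)+O\big(\si^{7/2}+\de^{3/2}\si^2+\de^3\big).
\end{align*}
The radial term $2|z|^2$ is orthogonal to $TZ$. By \eqref{moments}, the remainder and $\ip\psi{TZ-Z}$ together contribute at most
$$C\into\rho\,\big(\si^{5/2}+\de^{3/2}\si+\de^3\si^{-1}\big)\,dz=O(\de^2).$$

It remains to compute $\ip{P(\cdot+b)}{TZ}$. The part of $P(z+b)$ which is odd in $z$ is $\nabla P(b)\cdot z+P(z)$. The mean values of $\cos^2\theta$, $\cos^4\theta$, $\cos^2\theta\sin^2\theta$ are $\frac12,\frac38,\frac18$. So the average of the vector $P(z+b)z$ over the circle $|z|=r$ is
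$$\frac{r^2}2\nabla P(b)+\frac{r^4}{16}\nabla\Delta P.$$
Using \eqref{moments} and \eqref{two}, we conclude that
\begin{align*}
\ip{P(\cdot+b)}{TZ}&=\into\rho\,\Big(\frac1{\si^2}-\frac1{1+\de^2}\Big)\Big(\frac{|z|^2}2\nabla P(b)+\frac{|z|^4}{16}\nabla\Delta P\Big)dz\\
&=2\pi\nabla P(b)+\pi\de^2\ell\,\nabla\Delta P+O\big(\de^2+\de^2\ell|b|^2\big).
\end{align*}
Since $\nabla P(b)=\de^2\ell\,\nabla P(\xi)$ and $\ell|b|^2\to0$, the lemma follows from \eqref{KP}.
\end{proof}

\subsection*{Proof of Theorem \ref{main2}}
For $|\xi-\xi_0|\le1$ put $b=\de\sqrt\ell\,\xi$ and
$$F_\la(\xi)=\frac1{2\pi\de^2\ell}\,\ip{T(k_be^{\psi_b}-1)-\psi_b}Z.$$
The map $F_\la$ is continuous by Proposition \ref{nonlinear}, and $F_\la\to F$ uniformly by Lemma \ref{reduced}. As $\xi_0$ is stable, each neighbourhood of $\xi_0$ contains a zero of $F_\la$ once $\la$ is small enough. Let $\xi_\la$ be a zero of $F_\la$ nearest to $\xi_0$. Then $\xi_\la\to\xi_0$, and for $b=\de\sqrt\ell\,\xi_\la$ the function $\psi_b$ solves \eqref{integral}.\qed

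\subsection*{Proof of Theorem \ref{main}}
Take $b$ and $\psi$ from Theorem \ref{main2}. Let $u_\la$ be the solution \eqref{back} with $w=U+\psi$, and set $\mu^2=\de$. By \eqref{delta} we have $\de^2\sim\la/32$ and $\ell\sim\frac12\log\frac1\la$, which gives \eqref{rates}.

To prove \eqref{profile}, let
$$q(y)=|1-\bar by|^2-1,\qquad\eta(y)=\frac{\de^2}{\de^2+|y-b|^2}.$$
Inserting $f_b$ into $U$, we find
\begin{align*}
u_\la+4\pi G(x,0)={}&-2\log\big(\de^2+|x^2-b|^2\big)+8\pi H(x^2,b)\\
&+2\log(1+\de^2)-2\log\big(1+(q\eta)(x^2)\big)+\psi(f_b(x)).
\end{align*}
Here $q=O(|b|)$ in $C^1(\overline B_1)$, $0\le\eta\le1$, and $\int_{\R^2}|\nabla\eta|^2$ does not depend on $\de$ or $b$. Hence $\log(1+q\eta)\to0$ uniformly and in $H^1(B_1)$. The same holds for $\psi$, because $\|\psi\|_\infty\le\de^{3/2}$ and $\into|\nabla\psi|^2=\ip{k_be^\psi-1}\psi$. Composition with $x^2$ or with $f_b$ preserves the uniform norm and doubles the Dirichlet integral. So the second line tends to $0$ uniformly and in $H^1(B_1)$, as required.

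Finally, the change of variable $z=f_b(x)$, together with \eqref{pointwise} and \eqref{moments}, gives
$$\la\into Ve^{u_\la}\,dx=2\into\rho\,k_be^\psi\,dz=2\into\rho\,dz+o(1)\to16\pi.$$
By \eqref{profile}, $\la e^{u_\la}\to0$ uniformly outside any neighbourhood of the origin. Since $V$ is continuous and positive with $V(0)=1$, it follows that $\la e^{u_\la}\to16\pi\bm\delta_0$.\qed

\begin{rmk}\label{forced}
Lemma \ref{reduced} also gives a necessary condition: $F(b/(\de\sqrt\ell))\to0$ along every family of solutions of \eqref{integral} with $\|\psi\|_\infty\le\de^{3/2}$ and $b=O(\de\sqrt\ell)$. For such a family the constant $8$ in \eqref{rates} cannot be replaced by $4\sqrt2$. Otherwise $F(\sqrt2\xi_0)=F(\xi_0)=0$, so $P$ would be harmonic by \eqref{KP}. Then $F=\nabla P$ would vanish either everywhere or only at the origin, and it would have no stable zero $\xi_0\ne0$.
\end{rmk}

\appendix
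\section{}

We gather here the integrals used above. For fixed $a\in\R$, polar coordinates give
\begin{equation}\label{moments}
\into\rho\,\si^a\,dz=16\pi\de^2\int_\de^{\sqrt{1+\de^2}}s^{a-3}\,ds=O(\de^2)+\begin{cases}\frac{16\pi}{2-a}\,\de^a&\hbox{if }a<2,\\ 16\pi\de^2\ell&\hbox{if }a=2,\\ 0&\hbox{if }a>2.\end{cases}
\end{equation}
Since $|z|^2/\si^2=1-\de^2/\si^2$ and $|z|^4/\si^2=\si^2+O(\de^2)$, we deduce
\begin{equation}\label{two}
\into\rho\,\frac{|z|^2}{\si^2}\,dz=4\pi+O(\de^2),\qquad\into\rho\,\frac{|z|^4}{\si^2}\,dz=16\pi\de^2\ell+O(\de^2).
\end{equation}

\begin{lemma}\label{green}
We have $\|T(\si^2)\|_\infty\le C\de^2\ell^2$, and $\|Th\|_\infty\le C\ell\|h\|$ for all $h\in C(\overline B_1)$.
\end{lemma}

\begin{proof}
Fix $z\in B_1$ and recall that $0\le G(z,y)\le\frac1{2\pi}\log\frac2{|z-y|}$. Outside the disc $|y-z|<\de$ we have $G\le C\ell$. On that disc the integrals of $G$ and $G^2$ are $O(\de^2\ell)$ and $O(\de^2\ell^2)$, while $\rho\si^2\le8$ and $\rho\le8/\de^2$. By \eqref{moments},
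$$\into G(z,y)\rho\si^2\,dy\le C\de^2\ell^2,\qquad\into G(z,y)^2\rho\,dy\le C\ell^2.$$
The first bound is the first claim. The second claim follows from the second bound by the Cauchy--Schwarz inequality.
\end{proof}

\end{document}
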